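# A short proof of the equivalence of column-colored HOMFLYPT homologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conners proved that three projector-colored HOMFLYPT homologies of a column-colored link are explicit multiples of its intrinsically colored homology, or of the deformation of that homology. We give a short proof for all links and colors. The idea is to take Hochschild homology first. The projector then collapses to a single bimodule, so no projector ever has to pass through a crossing.

## 1. Introduction

Let $\mathcal L$ be a framed oriented link whose components are colored by columns $(1^{k_1}),\dots,(1^{k_r})$. Its colored HOMFLYPT polynomial has two kinds of categorification.

- The *intrinsically colored* homology $H$ uses singular Soergel bimodules [MSV, WW]. Hogancamp, Rose and Wedrich [HRW2] constructed its deformation $H^u$.
- The *projector-colored* homologies cable the link and insert a finite projector $K$ or an infinite projector $P$ [AH, EH]. Their deformations are defined in [C1], following [GH]. We write $H_K$, $H_K^y$ and $H_P^y$ for the finite, deformed finite and deformed infinite theories.

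Multiplication by a polynomial in $q,t$ denotes a direct sum of shifted copies, and $[k]!$ is the balanced quantum factorial.

**Theorem A** (Conners [C2, Theorem 1.1]). *For every such $\mathcal L$ there are isomorphisms of triply graded vector spaces*

$$
H_K\cong\prod_c [k_c]!\,(1+tq^{-2})^{k_c}\cdot H,\qquad
H_K^y\cong\prod_c [k_c]!\cdot H,\qquad
H_P^y\cong\prod_c [k_c]!\cdot H^u .
$$

**A misprint.** The introduction of [C2] prints $\prod_{j=1}^{k_c}(1+tq^{-2j})$ in place of $(1+tq^{-2})^{k_c}$. The printed factor fails for the 2-colored unknot. The factor above is the one proved in [C2, §6.4.2]. See Remark 1 below.

**Previous proof.** To my knowledge, the only earlier proof is the one in [C2], on which the computations in [C3, X] rest. It constructs four "fray functors" and commutes each with crossings, using changes of connection and lifts of strong deformation retractions (§§2–4 there). It identifies the infinite projector through a recursion for colored full twists (§5). A further argument compares two models of $H^u$ (§6.2).

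**What is new.** The contribution here is the proof, which uses no result of [C2] and none of this machinery. It rests on three observations.

1. After taking Hochschild homology, the Koszul variables of the projector can be removed at once. Only a trivalent vertex then has to slide around the link.
2. The two deformations that remain to be compared are matched by the identity $I\cap J=IJ$, for ideals generated by disjoint sets of variables.
3. The infinite projector is the dual of a Tate resolution. This replaces both §5 and §6.2 of [C2].

The proof also gives Conners's more general statement for partial cables (Theorem B).

Several ingredients are borrowed. Lemma 1 is the obstruction argument of Gorsky and Hogancamp [GH], reproved here. Removing Koszul variables is the "exclusion of variables" of [KR]. That step, and sliding a vertex around the closure to form a digon, also occur at the end of Conners's proof.

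## 2. Definitions and standard facts

We work over a field $\Bbbk$ as in [C2]. Our arguments do not use its characteristic. Modules are $q$-graded, differentials have degree $t$, and signs follow the $t$-degree. On a bimodule over a commutative ring, $f$ denotes the left action of a ring element and $f'$ its right action.

### 2.1. Hochschild homology

Put $HH_S(N)=\bigoplus_i a^{-i}\operatorname{Tor}_i^{S\otimes S}(S,N)$, and apply this functor to complexes term by term. We have $f=f'$ on $HH_S(N)$ for $f\in S$.

Suppose that $S$ is free over a subring $S_0$ and that $N$ is an $(S_0,S)$-bimodule. Then there is a natural isomorphism

$$
HH_S(S\otimes_{S_0}N)\cong HH_{S_0}(N). \tag{1}
$$

Indeed, by flat base change both sides equal $\operatorname{Tor}^{S_0\otimes S}(S,N)$. The same holds with left and right exchanged.

### 2.2. Deformations

Let $X$ be a bounded below complex over a commutative graded ring $E$. Let $v=(v_i)$ be finitely many variables of $t$-degree 2, and let $w=\sum w_iv_i$ have degree $t^2$, with $w_i\in E$.

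A *$w$-deformation* of $X$ is $X[v]$ with an $E[v]$-linear endomorphism $D$ of degree $t$ such that $D\equiv d \bmod (v)$ and $D^2=w$. We call $w$ the *curvature*.

Maps between two $w$-deformations are homogeneous power series in $v$. They form a complex under $[D,-]$, so homotopy equivalence makes sense. We apply $HH$ coefficientwise.

**Lemma 1.** *Let $X\simeq Y$ be bounded below, and suppose that $\operatorname{End}_E(X)$ has no cohomology in negative degrees. Then every $w$-deformation of $X$ is homotopy equivalent to every $w$-deformation of $Y$.*

*Proof.* Start with a homotopy equivalence $\phi=\phi_0\colon X\to Y$. Suppose that $[D,\phi]\equiv0 \bmod (v)^n$ for some $n\ge1$. Since $[D,[D,\phi]]=0$, the order $n$ coefficients of $[D,\phi]$ are cycles in $\operatorname{Hom}_E(X,Y)$. They have degree $1-2n<0$, so they are boundaries. Correcting $\phi$ in order $n$ removes them. In the limit, $[D,\phi]=0$.

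Let $h$ contract $\operatorname{Cone}(\phi_0)$. On $\operatorname{Cone}(\phi)$, the closed endomorphism $e=[D,h]$ has constant term 1, so it is invertible. Then $[D,he^{-1}]=1$. Hence $\operatorname{Cone}(\phi)$ is contractible and $\phi$ is a homotopy equivalence. ∎

### 2.3. Rickard complexes

For a composition $\lambda=(\lambda_1,\lambda_2,\dots)$ of $k$, put

$$
A=\Bbbk[x_1,\dots,x_k]^{\mathfrak S_k}\ \subset\ R=\Bbbk[x_1,\dots,x_k]^{\mathfrak S_\lambda}=\Bbbk[z_1,\dots,z_k].
$$

Here $\deg x_i=q^2$, and the $z_j$ are the elementary symmetric polynomials of the blocks of $\lambda$. Write $\deg z_j=q^{|z_j|}$. Theorem A concerns $\lambda=(1^k)$, where $z_j=x_j$.

With $\ell=\sum_{i<j}\lambda_i\lambda_j$, the $A$-module $q^{-\ell}R$ is free of graded rank

$$
\mu_\lambda=[k]!\Big/\prod_i[\lambda_i]!.
$$

A colored braid $\gamma$ has a Rickard complex $C(\gamma)$. This is a bounded complex of bimodules that are free on each side. Each endpoint of color $k$ contributes a ring of symmetric polynomials in $k$ variables. Top endpoints act on the left and bottom endpoints on the right. We use three standard facts about these undeformed complexes, all of which are also inputs to [C2].

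**(R1) Invertibility** [HRW1, Proposition 2.25]. The complexes $C(\gamma)$ and $C(\gamma^{-1})$ are mutually inverse up to homotopy.

**(R2) Dot sliding** [HRW2, §1.3 and Lemma 4.20]. For each strand and each elementary symmetric polynomial $e_i$ in its variables, let $\delta$ be $e_i$ at its top end minus $e_i$ at its bottom end. There are bimodule endomorphisms $\xi_\delta$ of $C(\gamma)$ that anticommute, square to zero, and satisfy $[d,\xi_\delta]=\delta$. So for any polynomial coefficients $h_\delta$,

$$
\Big(d+\sum h_\delta\xi_\delta\Big)^2=\sum h_\delta\,\delta. \tag{2}
$$

**(R3) Fork sliding** [HRW1, Proposition 2.27]. A split vertex slides through a crossing up to homotopy equivalence. Applied along a whole strand, this says the following. If $\tilde\gamma$ is obtained by replacing one $k$-colored strand of $\gamma$ by parallel strands colored $\lambda_1,\lambda_2,\dots$, then

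$$
C(\tilde\gamma)\simeq R\otimes_A C(\gamma).
$$

On the left side, the action at the bottom of the cable is restricted from $R$ to $A$. On the right side, scalars are extended at the top of the strand.

### 2.4. Projectors

For $1\le i,j\le k$, take odd variables $\theta_j$ and even variables $y_j,u_i$ with

$$
\deg\theta_j=tq^{-|z_j|},\qquad \deg y_j=t^2q^{-|z_j|},\qquad \deg u_i=t^2q^{-2i}.
$$

Choose generators $f_1,\dots,f_k$ of $A$ with $\deg f_i=q^{2i}$, and put $W=\sum f_iu_i$. Choose homogeneous $g_j\in(R\otimes R)[u]$, linear in $u$, with

$$
W-W'=\sum_j g_j\,(z_j-z_j'). \tag{3}
$$

Put $B=R\otimes_AR$ and $\partial_j=\partial/\partial\theta_j$. The finite, deformed finite and deformed infinite projectors are

$$
\begin{aligned}
K&=\big(q^{-\ell}B\otimes\Lambda[\theta],\ \kappa\big),\qquad \kappa=\textstyle\sum_j(z_j-z_j')\theta_j,\\
K^y&=\big(K[y],\ \kappa+\textstyle\sum_j y_j\partial_j\big),\\
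P^y&=\big(K[y,u],\ \kappa+\textstyle\sum_j(y_j-g_j)\partial_j\big).
\end{aligned}
$$

For $f_i=e_i$ these are the complexes used in [C2]. Since $W=W'$ on $B$, both $K^y$ and $P^y$ have curvature $\omega=\sum y_j(z_j-z_j')$. So $P^y$ is an $\omega$-deformation of the complex $P=P^y/(y)$.

For $\lambda=(1^k)$, the infinite Abel–Hogancamp projector is, up to a shift in $q$, the dual of a free resolution of $R$ over $B$ [AH, §1]. Here the dual is obtained by transposing matrices and negating degrees. The deformed projector of [C1] is an $\omega$-deformation of it. The next lemma identifies these with $P$ and $P^y$.

**Lemma 2.** *The complex $q^{\ell}P$ is the dual of a free resolution of $R$ over $B$. Every $\omega$-deformation of a bounded below complex homotopy equivalent to $P$ is homotopy equivalent to $P^y$. In particular, $P^y$ does not depend on the choice of $f_i$ and $g_j$, up to homotopy equivalence.*

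*Proof.* We use Tate's theorem [T, Theorem 4]. Let $(\alpha_j)$ and $(b_i)$ be regular sequences in a commutative Noetherian ring $Q$, with $b_i=\sum_j c_{ij}\alpha_j$. Adjoin to $Q/(b)$ exterior variables $\theta_j^*$ and divided power variables $u_i^*$, with

$$
d\theta_j^*=\alpha_j,\qquad du_i^*=\sum_j c_{ij}\theta_j^*.
$$

The theorem says that the result is a free resolution of $Q/(\alpha)$ over $Q/(b)$.

Take $Q=R\otimes R$, $\alpha_j=z_j-z_j'$ and $b_i=f_i'-f_i$. The sequence $(b_i)$ is regular because $Q$ is free over $A\otimes A$. By (3), we may define $c_{ij}$ by $-g_j=\sum_i c_{ij}u_i$. We obtain a resolution of $R$ over $B$ whose transposed differential is $\kappa-\sum g_j\partial_j$. This proves the first claim.

The cohomology of $\operatorname{End}(P)$ is therefore $\operatorname{Ext}_B(R,R)$, which vanishes in negative degrees. The other claims follow from Lemma 1 and the uniqueness of free resolutions up to homotopy. ∎

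### 2.5. The five homologies

Present $\mathcal L$ as the closure of a colored braid $\beta$. Number its strands $s=1,\dots,m$ by their bottom positions, and let strand $s$ end at top position $\sigma s$. The components $c$ of $\mathcal L$ are the cycles of $\sigma$. Choose a set $M$ of *marked* positions, one in each cycle.

For each component choose a composition $\lambda_c$ of $k_c$ and data as in §2.4, with separate variables $\theta,y,u$. Position $s$ carries copies $A_s\subset R_s$ and $W_s\in A_s[u]$ of the objects belonging to its component.

For $T\subset\{1,\dots,m\}$, put

$$
S^T=\bigotimes_{s\in T}A_s\otimes\bigotimes_{s\notin T}R_s,\qquad S=S^{\emptyset}.
$$

Let $C_T$ be the Rickard complex of the braid obtained from $\beta$ by cabling the strands *not* in $T$. It is a complex of $(S^{\sigma T},S^T)$-bimodules. The extreme cases are the full cable $F=C_\emptyset$ and the uncabled complex $C=C(\beta)$.

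**Intrinsic theories.** Put

$$
w=\sum_s(W_s-W_s')=\sum_s(W_{\sigma s}-W_s').
$$

The second expression shows that, for every $T$, the element $w$ is a combination of the differences $\delta$ in (R2). By (2), each $C_T$ has a $w$-deformation $C_T^w$. It is unique up to homotopy equivalence by (R1) and Lemma 1. The first expression shows that $w$ vanishes on Hochschild homology. Define

$$
H=H^*\big(HH(C)\big),\qquad H^u=H^*\big(HH(C^w)\big),
$$

where $HH$ is taken over $\bigotimes_sA_s$. The choice $f_i=\frac1i\sum_j x_j^i$, in characteristic zero, gives the homology of [HRW2]. The choice $f_i=e_i$ gives the second model used in [C2].

**Projector theories.** Index the generators $z_p$ of $S$ by pairs $p=(s,j)$, and put $\sigma p=(\sigma s,j)$. Call $p$ *marked* if $s\in M$. Let $\bar p$ be the unique marked index in the $\sigma$-orbit of $p$. We index $\theta$, $y$ and $g$ by the marked $p$.

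By (R2), $F$ has homotopies $\xi_p$ with $[d,\xi_p]=z_{\sigma p}-z_p'$. Put

$$
F^y=\Big(F[y],\ d+\sum_p y_{\bar p}\,\xi_p\Big).
$$

From now on, $K$, $K^y$ and $P^y$ denote the external tensor product of the projectors at the marked positions and the bimodules $R_s$ at the other positions. Then $H_K$, $H_K^y$ and $H_P^y$ are the cohomologies of

$$
HH_S(F\otimes_SK),\qquad HH_S(F^y\otimes_{S[y]}K^y),\qquad HH_S(F^y\otimes_{S[y]}P^y).
$$

In the last two, the curvatures of the factors cancel after applying $HH_S$.

The usual normalizing shifts depend only on the colored writhe, the sum of the strand colors, and the sum of the component colors. Cabling preserves all three, so we omit these shifts.

**Theorem B.** *Put $\mu=\prod_c\mu_{\lambda_c}$. For all the choices above,*

$$
\text{(i)}\ \ H_K\cong\mu\prod_{p\ \mathrm{marked}}(1+tq^{-|z_p|})\cdot H,\qquad
\text{(ii)}\ \ H_K^y\cong\mu H,\qquad
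\text{(iii)}\ \ H_P^y\cong\mu H^u.
$$

Theorem A is the case $\lambda_c=(1^{k_c})$. By Lemma 2, using the same generators $f_i$ on both sides of (iii) loses no generality.

## 3. Proof of Theorem B

Put $L=\sum_c\ell_c$ and

$$
X=q^{-L}HH_{S^M}(F).
$$

The ring $S\otimes S$ and the homotopies $\xi_p$ act on $X$ through their actions on $F$. On $X$ we have $z_p=z_p'$ for every unmarked $p$.

Step 1 relates $X$ to the intrinsic theories. Steps 2 and 3 relate it to the projector theories.

### Step 1. Slide a vertex around each component

**Lemma 3.** *For every $w$-deformation $F^w$ of $F$, there is a $\Bbbk[u]$-linear homotopy equivalence*

$$
q^{-L}HH_{S^M}(F^w)\simeq\mu\,HH(C^w).
$$

*In particular, setting $u=0$ gives $H^*(X)\cong\mu H$.*

*Proof.* We uncable one strand at a time. Call $T$ *admissible* if $T\subset U$, where $U=M\cup\sigma T$. In this case $S^U$ acts on both sides of $C_T$, and we have a complex

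$$
X_T=HH_{S^U}(C_T^w).
$$

The empty set is admissible and gives $HH_{S^M}(F^w)$. The set of all strands is admissible and gives $HH(C^w)$.

Let $T$ be a proper admissible subset. Then $T\ne U$, since a $\sigma$-stable set containing $M$ contains every strand. Choose $s\in U\setminus T$. The set $T_1=T\cup\{s\}$ is admissible, with $U_1=U\cup\{\sigma s\}$. By (R3),

$$
C_T\simeq R_{\sigma s}\otimes_{A_{\sigma s}}C_{T_1}
$$

as complexes of $(S^{\sigma T},S^{T_1})$-bimodules.

By (R1), the endomorphism complex of the left side has the same cohomology as that of the single $(S^T,S^{T_1})$-bimodule $S^T$. This lies in degree zero. Lemma 1 therefore gives

$$
C_T^w\simeq R_{\sigma s}\otimes_{A_{\sigma s}}C_{T_1}^w .
$$

Both $\sigma T$ and $T_1$ lie in $U$, so we may apply $HH_{S^U}$. There are two cases.

- If $\sigma s\notin M$, then $\sigma s\notin U$. The right side is $S^U\otimes_{S^{U_1}}C_{T_1}^w$, and (1) gives $X_T\simeq X_{T_1}$.
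- If $\sigma s$ is the mark of a component $c$, then $U_1=U$. The ring $S^U$ acts on $R_{\sigma s}$ only through $A_{\sigma s}$, over which $R_{\sigma s}$ is free. So $X_T\simeq q^{\ell_c}\mu_{\lambda_c}X_{T_1}$.

In passing from the empty set to the full set, we add each strand once. So the second case occurs exactly once for each component. ∎

### Step 2. Remove the Koszul variables

Each projector consists of copies of the bimodule $q^{-L}S\otimes_{S^M}S$. By (1),

$$
HH_S\big(F\otimes_S q^{-L}S\otimes_{S^M}S\big)\cong X.
$$

Under this isomorphism, the left action of $z_p$ on the projector becomes $z_p'$, and its right action becomes $z_p$. Accordingly, we exchange $z$ and $z'$ in each $g_p$ from now on. Identity (3) remains true after this exchange.

**Proof of (i).** The complex computing $H_K$ is the Koszul complex on $X$ of the elements $z_p'-z_p$, for $p$ marked. The unmarked differences vanish on $X$, so for marked $p$ we have

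$$
z_p-z_p'=\sum_{r:\ \bar r=p}(z_{\sigma r}-z_r')=\Big[d,\sum_{r:\ \bar r=p}\xi_r\Big]\quad\text{on }X.
$$

This null-homotopy is $S\otimes S$-linear. Hence the Koszul complex of $z_p'-z_p$ on $X$ is isomorphic to $(1+tq^{-|z_p|})X$ as a complex of $S\otimes S$-modules. Repeat this for each marked $p$ and apply Lemma 3. ∎

**Proof of (ii), and reduction of (iii).** The complex computing $H_P^y$ is $X[y,u]\otimes\Lambda[\theta]$, with differential

$$
D=d+\sum_p y_{\bar p}\,\xi_p+\sum_{p\ \mathrm{marked}}\Big((z_p'-z_p)\theta_p+(y_p-g_p)\partial_p\Big).
$$

Replace the variables $y_p$ by $\eta_p=y_p-g_p$. Define *weight* to be total polynomial degree in $\eta$ and $\theta$. Then

$$
D=D_0+\sum_{p\ \mathrm{marked}}\eta_p\partial_p+(\text{terms raising weight}),\qquad D_0=d+\sum_p g_{\bar p}\,\xi_p .
$$

The elements of positive weight form a subcomplex with quotient $(X[u],D_0)$.

Filter this subcomplex by weight. The filtration is finite in each $t$-degree, because $X$ is bounded and $\eta,\theta,u$ have positive $t$-degree. The associated graded complex is the tensor product over $\Bbbk$ of $(X[u],D_0)$ with the positive weight part of the Koszul complex

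$$
\Big(\Bbbk[\eta]\otimes\Lambda[\theta],\ \sum\eta_p\partial_p\Big).
$$

That part is acyclic, so the subcomplex is acyclic. Therefore

$$
H_P^y\cong H^*(X[u],D_0). \tag{4}
$$

The complex computing $H_K^y$ is obtained by setting $u=0$, which also sets $g=0$. The same argument gives $H_K^y\cong H^*(X)$. Together with Lemma 3, this proves (ii). ∎

### Step 3. Match the curvature

**Proof of (iii).** By (4) and Lemma 3, it suffices to find a $w$-deformation of $F$ that induces $D_0$ on $X[u]$. Consider two ideals of $(S\otimes S)[u]$:

$$
I=(z_{\sigma p}-z_p' : \text{all }p),\qquad J=(z_p-z_p' : p\text{ unmarked}).
$$

The ideal $J$ annihilates $X[u]$.

Let $p$ be marked, with orbit of size $n$. The list

$$
z_p',\ \ z_{\sigma p},\ \ z_{\sigma p}',\ \ z_{\sigma^2p},\ \dots,\ z_{\sigma^{n-1}p}',\ \ z_p
$$

contains each variable of this orbit once. Up to sign, its consecutive differences are the generators of $I$ and $J$ that belong to the orbit. So after a linear change of coordinates, $I$ and $J$ are generated by disjoint sets of variables. Hence $I\cap J=IJ$.

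Now put

$$
\epsilon=w-\sum_p g_{\bar p}\,(z_{\sigma p}-z_p')
=\sum_s\Big(W_s-W_s'-\sum_{p=(s,j)}g_{\bar p}\,(z_p-z_p')\Big).
$$

The two expressions agree because $g_{\bar p}$ is constant on each orbit. The first lies in $I$, since $w\in I$. In the second, the terms with $s\in M$ vanish by (3), and the other terms lie in $J$.

Thus $\epsilon\in IJ$, and we can write $\epsilon=\sum_p\epsilon_p(z_{\sigma p}-z_p')$ with homogeneous $\epsilon_p\in J$, linear in $u$. By (2),

$$
F^w=\Big(F[u],\ d+\sum_p(g_{\bar p}+\epsilon_p)\,\xi_p\Big)
$$

is a $w$-deformation of $F$. Since $J$ annihilates $X[u]$, it induces $D_0$. This proves (iii), and completes the proofs of Theorems A and B. ∎

## 4. Two remarks

**Remark 1 (the factor in (i)).** For the unknot presented by a one-strand braid, $\kappa$ vanishes on Hochschild homology. So for $k=2$ and $\lambda=(1,1)$, formula (1) gives directly

$$
H_K\cong[2]\,(1+tq^{-2})^2H.
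$$

This confirms the misprint noted in §1.

The proof of (i) applies unchanged to the Koszul complex on $q^{-\ell}B$ of any homogeneous elements of the ideal $(z_j-z_j')_j$. An element of degree $q^n$ contributes the factor $1+tq^{-n}$. The reduced finite projector of [AH], which omits $\theta_1$, therefore gives $[k]!\,(1+tq^{-2})^{k-1}$. The elements $e_j-e_j'$, which act as zero on $B$, give the printed factor $[k]!\prod_{j=1}^k(1+tq^{-2j})$.

**Remark 2 (other positions for the projectors).** We placed all the projectors at the bottom of the braid. If they lie at several heights, cut the closed braid at those heights into braids $\beta_1,\dots,\beta_n$. For $(S_{i-1},S_i)$-bimodules $N_i$ that are free on each side, with $S_0=S_n$, there is a natural isomorphism

$$
HH_{S_0}(N_1\otimes_{S_1}\cdots\otimes_{S_{n-1}}N_n)\cong HH_{S_1\otimes\cdots\otimes S_n}(N_1\otimes_\Bbbk\cdots\otimes_\Bbbk N_n).
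$$

Both sides compute the same cyclic derived tensor product.

We may therefore replace $\beta$ by the disjoint union of the $\beta_i$, numbering the top endpoints of $\beta_{i+1}$ like the bottom endpoints of $\beta_i$, cyclically. Section 3 uses nothing about the braid except (R1)–(R3) and the permutation $\sigma$, so it applies verbatim. Thus Theorem B holds wherever the projectors are placed. In particular, the link invariance of $H_K$, $H_K^y$ and $H_P^y$ follows from that of $H$ and $H^u$.

## References

Numbered statements refer to the arXiv versions where these are listed.

[AH] M. Abel, M. Hogancamp, *Categorified Young symmetrizers and stable homology of torus links II*, arXiv:1510.05330.

[C1] L. Conners, *Row-column mirror symmetry for colored torus knot homology*, arXiv:2303.16271.

[C2] L. Conners, *Fray functors and equivalence of colored HOMFLYPT homologies*, Quantum Topol. (2025), doi:10.4171/QT/249; arXiv:2405.00875.

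[C3] L. Conners, *Doubly-graded exponential growth of colored torus knot homology*, arXiv:2512.20597.

[EH] B. Elias, M. Hogancamp, *Categorical diagonalization of full twists*, arXiv:1801.00191.

[GH] E. Gorsky, M. Hogancamp, *Hilbert schemes and $y$-ification of Khovanov–Rozansky homology*, arXiv:1712.03938.

[HRW1] M. Hogancamp, D. E. V. Rose, P. Wedrich, *A skein relation for singular Soergel bimodules*, arXiv:2107.08117.

[HRW2] M. Hogancamp, D. E. V. Rose, P. Wedrich, *Link splitting deformation of colored Khovanov–Rozansky homology*, arXiv:2107.09590.

[KR] M. Khovanov, L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008), 1–91.

[MSV] M. Mackaay, M. Stošić, P. Vaz, *The 1,2-coloured HOMFLY-PT link homology*, Trans. Amer. Math. Soc. 363 (2011), 2091–2124.

[T] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.

[WW] B. Webster, G. Williamson, *A geometric construction of colored HOMFLYPT homology*, Geom. Topol. 21 (2017), 2557–2600.

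[X] Y. Xu, *Colored HOMFLY homology for positive two-strand torus knots*, arXiv:2611.35424.
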